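\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Ox}{\mathscr{O}}
\newcommand{\Ps}{\mathscr{P}}
\newcommand{\HNP}{\mathrm{HNP}}
\newcommand{\Pic}{\mathrm{Pic}}

\begin{document}

\title[Frobenius Strata in Rank $3$ and Characteristic $3$]{Frobenius Strata of Rank $3$ Vector Bundles in Characteristic $3$: A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective curve of genus $2$ in characteristic $3$. A theorem of L. Li states that the Frobenius destabilized stable bundles of rank $3$ and degree $0$ on $X$ form four irreducible strata, of dimensions $5$, $5$, $4$ and $2$. We show that one clause of this theorem is false: for every $X$, the stratum of dimension $4$ has exactly two irreducible components. We give a short elementary proof of this fact and of all the other assertions of the theorem.
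\end{abstract}
\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $3$ and a smooth projective curve $X$ of genus $2$ over $k$, with absolute Frobenius morphism $F_X$. We write $\M^s_X(3,0)$ for the quasi-projective coarse moduli space of stable bundles of rank $3$ and degree $0$ on $X$.

The \emph{Harder-Narasimhan polygon} $\HNP(V)$ of a vector bundle $V$ has as vertices the points (rank, degree) of the terms of its Harder-Narasimhan filtration. For two polygons with the same end points, $\Ps\succcurlyeq\Ps'$ means that $\Ps$ lies on or above $\Ps'$. The Frobenius pull back of a stable bundle need not be semistable \cite{Gieseker}. In our situation the following polygons occur:
\begin{align*}
\Ps_1&:\ (0,0),(1,1),(3,0); & \Ps_3&:\ (0,0),(1,1),(2,1),(3,0);\\
\Ps_2&:\ (0,0),(2,1),(3,0); & \Ps_4&:\ (0,0),(1,2),(2,2),(3,0).
\end{align*}
The corresponding \emph{Frobenius strata}, taken with their reduced structure, are
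\begin{align*}
S_i=S_X(3,0,\Ps_i)&:=\{[\E]\in\M^s_X(3,0)\mid\HNP(F_X^*\E)=\Ps_i\},\\
S_i^+=S_X(3,0,\Ps_i^+)&:=\{[\E]\in\M^s_X(3,0)\mid\HNP(F_X^*\E)\succcurlyeq\Ps_i\}.
\end{align*}
Shatz \cite[Theorems 2 and 3]{Shatz} proved that the point (rank, degree) of any subsheaf of $V$ lies on or below $\HNP(V)$, and that the condition $\HNP\succcurlyeq\Ps$ is closed in families. Thus $S_i^+$ is closed in $\M^s_X(3,0)$ and $S_i$ is open in $S_i^+$.

Joshi, Ramanan, Xia and Yu \cite{JRXY} determined the analogous strata in rank $2$ and characteristic $2$, by embedding destabilized bundles into Frobenius direct images of line bundles. Li applied their method to $\M^s_X(3,0)$. His main theorem \cite[Theorem 5.2]{LiI} consists of parts (1) and (2) of Theorem \ref{Thm:Intro} below, together with the assertion that all the $S_i$ and $S_i^+$ are irreducible. The sequel \cite{LiII} uses the same argument in arbitrary degree, and we know of no other proof. That argument relies on slope bounds of Shepherd-Barron and Mehta-Pauly \cite{SB,MP}, the canonical filtration and Sun's stability theorems \cite{JRXY,Sun08,Sun10}, a non-splitting lemma of Grothendieck and Raynaud, a local study of relative Quot schemes, and the results of \cite{Li14}.

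\emph{Li's theorem cannot be proved as stated, because $S_3$ and $S_3^+$ are reducible.} We prove every other assertion of it, and replace the false one by the exact number of components.

\begin{Theorem}[Theorem \ref{Thm:Main}]\label{Thm:Intro}
For every smooth projective curve $X$ of genus $2$ over an algebraically closed field of characteristic $3$, the following hold.
\begin{itemize}
\item[$(1)$] $S_1^+\cong S_2^+$, $S_1\cong S_2$ and $S_1^+\cap S_2^+=S_3^+$.
\item[$(2)$] $S_i^+=\overline{S_i}$ for $1\leq i\leq4$. Both $S_i$ and $S_i^+$ are quasi-projective, of pure dimension $5,5,4,2$ for $i=1,2,3,4$ respectively.
\item[$(3)$] $S_i$ and $S_i^+$ are irreducible for $i=1,2,4$. Each of $S_3$ and $S_3^+$ has exactly two irreducible components.
\end{itemize}
\end{Theorem}

The idea is to embed both $\E$ and $\E^\vee$ into direct images. Then $S_3^+$ consists of the bundles of degree $0$ which fit into a chain
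$${F_X}_*M\subset\E\subset{F_X}_*L,\qquad \deg M=-3,\quad\deg L=-1,$$
with $M$ and $L$ line bundles, and every such bundle is stable. The composite inclusion is a differential operator from $M$ to $L$, and for degree reasons its order is $0$ or $1$. Order $0$ gives the family found in \cite{LiI}. Order $1$, where the operator is a connection on $M$, gives a second component. None of the results listed above as inputs to Li's argument is needed, and the local study reduces to one $3\times3$ matrix.

Several ingredients are borrowed. The embedding into ${F_X}_*L$, and its recovery from the Harder-Narasimhan filtration in Proposition \ref{Prop:Theta}, come from \cite{JRXY,LiI}. The bounds in Lemma \ref{Lem:Bound} are cases of \cite[Corollary 2.4]{Sun10}; we reprove them with the classical Wronskian. Mehta and Pauly \cite{MP} apply adjunction to both $\E$ and $\E^\vee$ to bound slopes, and the description of the bundles in $S_4$ is due to them. It is classical that homomorphisms between Frobenius direct images are differential operators. Degree arguments showing that such a homomorphism has order $0$ appear in \cite[Section 7]{MP} and \cite[Section 4]{LiZhang}.

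Section 2 characterizes the four polygons by inclusions. Section 3 treats stability and homomorphisms between direct images. Section 4 stratifies a $\PP^2$-bundle over the curve. Section 5 proves the theorem, gives an explicit bundle in the second component, and locates the error in \cite{LiI}.

\section{The Four Frobenius Harder-Narasimhan Polygons}

Let $Y$ be the scheme $X$ with the $k$-structure for which $F_X$ becomes a $k$-morphism $F:Y\to X$. It is again a curve of genus $2$, and this change does not affect degrees or polygons. Put $K=\Omega^1_Y$ and $J=\Pic^{-1}(X)$. All points are closed points. We use three standard facts about a line bundle $L$ on $Y$.
\begin{itemize}
\item[(F1)] $F^*$ multiplies degrees by $3$. The bundle $F_*L$ has rank $3$ and degree $\deg L+2$, since $\chi(F_*L)=\chi(L)$.
\item[(F2)] $(F_*L)^\vee\cong F_*L'$ for a line bundle $L'$ of degree $-4-\deg L$. Indeed, $(F_*L)^\vee$ is a torsion free $F_*\Ox_Y$-module of rank one, and (F1) gives the degree.
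\item[(F3)] $F^*:J\to\Pic^{-3}(Y)$ is surjective with finite fibres, since on the underlying scheme it is $N\mapsto N^{\otimes3}$. In particular, if $\deg L=-1$, then $L\cong K\otimes F^*N$ and $F_*L\cong F_*K\otimes N$ for some $N\in J$.
\end{itemize}

\begin{Lemma}\label{Lem:Bound}
Let $L$ be a line bundle of negative degree on $Y$. Subsheaves of $F_*L$ of rank $1$ have degree $<0$, and those of rank $2$ have degree $\leq0$. Consequently, for $[\E]\in\M^s_X(3,0)$ every non-zero homomorphism $\E\to F_*L$ is injective.
\end{Lemma}

\begin{proof}
Let $\G\subset F_*L$. If $\G$ has rank $1$, adjunction gives a non-zero map $F^*\G\to L$, so $3\deg\G\leq\deg L<0$.

For a local generator $e$ of $L$, the Wronskian
$$fe\wedge ge\longmapsto e^{2}\otimes(f\,dg-g\,df)=e^2\otimes f^2\,d(g/f)$$
does not depend on $e$ and defines an $\Ox_X$-linear map $\bigwedge^2F_*L\to F_*(L^2\otimes K)$. We have $d(g/f)=0$ only when $g/f$ lies in the subfield $k(X)$ of $k(Y)$. So if $\G$ has rank $2$, this map is non-zero on $\det\G$, and adjunction gives $3\deg\G\leq2\deg L+2\leq0$.

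The last assertion follows because a quotient of $\E$ of rank $1$ or $2$ has positive degree.
\end{proof}

Consider the following conditions on a bundle $\E$ of rank $3$ and degree $0$ on $X$.
\begin{itemize}
\item[(I)] There is an injection $F_*M\hookrightarrow\E$ with $M$ a line bundle of degree $-3$.
\item[(II)] There is an injection $\E\hookrightarrow F_*L$ with $L$ a line bundle of degree $-1$.
\end{itemize}
By (F2), $\E$ satisfies (I) if and only if $\E^\vee$ satisfies (II).

\begin{Proposition}\label{Prop:Polygons}
Let $[\E]\in\M^s_X(3,0)$. Either $F^*\E$ is semistable, or its polygon is one of $\Ps_1,\dots,\Ps_4$. Moreover,
\begin{itemize}
\item[$(1)$] $[\E]\in S_1^+$ if and only if {\rm(I)} holds;
\item[$(2)$] $[\E]\in S_2^+$ if and only if {\rm(II)} holds;
\item[$(3)$] $[\E]\in S_3^+$ if and only if both {\rm(I)} and {\rm(II)} hold;
\item[$(4)$] $[\E]\in S_4=S_4^+$ if and only if $\E\cong F_*L$ for a line bundle $L$ of degree $-2$.
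\end{itemize}
\end{Proposition}

\begin{proof}
Let $a_j=a_j(\E)$ be the largest degree of a subbundle of rank $j$ of $F^*\E$. Then $\HNP(F^*\E)$ is the upper boundary of the convex hull of $(0,0)$, $(1,a_1)$, $(2,a_2)$, $(3,0)$. Taking annihilators shows that $a_1(\E)=a_2(\E^\vee)$.

Let $n\geq1$. We have $a_2\geq n$ if and only if there is a non-zero map $F^*\E\to L$ to some line bundle of degree $-n$. By adjunction and Lemma \ref{Lem:Bound}, this means that $\E$ embeds into $F_*L$, a bundle of rank $3$ and degree $2-n$. Hence $a_2\geq1$ is equivalent to (II), and dually $a_1\geq1$ is equivalent to (I). It also follows that $a_2\leq2$, with equality if and only if $\E\cong F_*L$ with $\deg L=-2$. By (F2) this last condition is invariant under duality. So $a_1\leq2$, and $a_1=2$ if and only if $a_2=2$.

The possibilities for $(a_1,a_2)$ are therefore
$$(\leq0,\leq0),\qquad(1,\leq0),\qquad(\leq0,1),\qquad(1,1),\qquad(2,2).$$
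They give the semistable polygon and $\Ps_1,\Ps_2,\Ps_3,\Ps_4$ in this order, and (1)--(4) follow.
\end{proof}

\section{Stable Bundles from Differential Operators}

\begin{Lemma}\label{Lem:Stable}
A bundle $\E$ of rank $3$ and degree $0$ which satisfies {\rm(I)} and {\rm(II)} is stable.
\end{Lemma}

\begin{proof}
Both $\E$ and $\E^\vee$ satisfy (II), so their line subbundles have negative degree by Lemma \ref{Lem:Bound}. A subbundle of rank $2$ of $\E$ has the same degree as its annihilator, which is a line subbundle of $\E^\vee$.
\end{proof}

Put $H=H^0(Y,K)$, a vector space of dimension $2$. Each $\omega\in H$ defines an $\Ox_X$-linear map
$$\nabla_\omega:F_*\Ox_Y\to F_*K,\qquad f\mapsto df+f\omega.$$

\begin{Lemma}\label{Lem:Operator}
Let $M$ be a line bundle of degree $\geq0$ on $Y$, and let $D:F_*M\to F_*K$ be $\Ox_X$-linear. Either $D$ is $\Ox_Y$-linear, or there is an isomorphism $M\cong\Ox_Y$ under which $D=\nabla_\omega$ for some $\omega\in H$.
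\end{Lemma}

\begin{proof}
Work on an open set where $M$ is trivial and $dt$ generates $K$, so that $1,t,t^2$ is a basis of $F_*\Ox_Y$. Write $f'=df/dt$. There are unique regular functions $u_i$ with
$$D(f)=(u_0f+u_1f'+u_2f'')\,dt,$$
because evaluation at $1,t,t^2$ gives a triangular system with diagonal entries $1,1,2$. Thus $D$ is a differential operator. Suppose that it is not $\Ox_Y$-linear, so that its order is $j\geq1$. The leading coefficients $u_j$ glue to its symbol, a non-zero $\Ox_Y$-linear map $M\otimes K^{j}\to K$. Hence $\deg M+2j\leq2$. So $j=1$, $\deg M=0$, and the symbol identifies $M$ with $\Ox_Y$. Now $D$ and $d$ have the same symbol, so $D-d$ is an $\Ox_Y$-linear map $\Ox_Y\to K$.
\end{proof}

For $y\in Y$, the fibre of $F_*K$ at $F(y)$ is the $3$-dimensional space $W_y=K/K(-3y)$. It contains the line $\ell_y=K(-2y)/K(-3y)$. Let $R(y,\omega)\subset W_y$ be the image of the map induced by $\nabla_\omega$ on the fibres at $F(y)$, and put
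\begin{align*}
Z&=\{(y,\omega)\in Y\times H\mid R(y,\omega)\neq W_y\},\\
Z^\circ&=\{(y,\omega)\in Z\mid\nabla_\omega\text{ is injective as a map of sheaves}\}.
\end{align*}

\begin{Lemma}\label{Lem:Z}
\leavevmode
\begin{itemize}
\item[$(1)$] If $(y,\omega)\in Z$, then $W_y=R(y,\omega)\oplus\ell_y$, and $\omega$ is determined by $y$ and the plane $R(y,\omega)$.
\item[$(2)$] $Z$ is an irreducible surface, and $Z^\circ$ is a non-empty open subset of it.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $t$ be a local parameter at $y$, and write $\omega=(c_0+c_1t+c_2t^2+\cdots)\,dt$. In the bases $1,t,t^2$ and $dt,\,t\,dt,\,t^2dt$, the map on fibres has matrix
$$\begin{pmatrix}c_0&1&0\\c_1&c_0&2\\c_2&c_1&c_0\end{pmatrix},\qquad\text{with determinant }\ c_0^3-3c_0c_1+2c_2=c_0^3-c_2.$$

(1). The last two columns and $\ell_y=k\cdot t^2dt$ span $W_y$, which gives the direct sum. If $R(y,\omega)=R(y,\eta)$, this plane contains the class of $f(\omega-\eta)$ for every $f\in\Ox_{Y,y}$. A non-zero element of $H$ vanishes to order at most $2$ at $y$. So $\omega\neq\eta$ would force $\ell_y\subset R(y,\omega)$, which is impossible.

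(2). Over an open set where $dt$ generates $K$, use $t-t(y)$ as the parameter at $y$. Then $c_0$ and $c_2$ are linear forms on $H$ which depend regularly on $y$, and $Z$ is defined by the single equation $c_2=c_0^3$. Since $K$ has no base points, $c_0$ is never the zero form, so $Z$ contains no fibre $\{y\}\times H$. Hence every component of $Z$ is a surface dominating $Y$.

At a Weierstrass point some $\omega\in H$ has a double zero, so that $c_0(\omega)=0\neq c_2(\omega)$. Thus $c_0$ and $c_2$ are linearly independent at that point, and hence on a neighbourhood $U$ of it. The map $(y,\omega)\mapsto(y,c_0)$ identifies $Z|_U$ with $U\times\mathbb{A}^1$. Therefore $Z$ is irreducible.

The map $\nabla_\omega$ is injective if and only if $(y,\omega)\notin Z$ for some $y$. This is a non-empty open condition on $\omega$. For such an $\omega$ the cokernel of $\nabla_\omega$ has length $\deg F_*K-\deg F_*\Ox_Y=2$, and a point of its support gives a point of $Z^\circ$.
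\end{proof}

\section{Frobenius Stratification of a Projective Bundle}

Let $Q\to Y$ be the $\PP^2$-bundle of planes in the fibres of $F^*F_*K$. It is an irreducible threefold, whose points are the pairs $q=(y,\Pi)$ with $\Pi\subset W_y$ a subspace of dimension $2$. Put
$$\G_q=\ker(F_*K\to W_y/\Pi).$$
This is a bundle of rank $3$ and degree $3$, and every subsheaf of colength one of $F_*K$ equals $\G_q$ for a unique $q$. The $\G_q$ form a flat family on $Q\times X$: take the kernel of the map from the pull back of $F_*K$ onto the tautological quotient line bundle, placed on the graph of $Q\to Y\to X$.

Define subsets of $Q$ by
\begin{align*}
A&=\{(y,\Pi)\mid\ell_y\subset\Pi\},\\
B&=\{(y,R(y,\omega))\mid(y,\omega)\in Z^\circ\},\\
C&=\{(y,K(-y)/K(-3y))\mid y\in Y\}.
\end{align*}
The lines $\ell_y$ form a subbundle of $F^*F_*K$, generated locally by $y\mapsto(t-t(y))^2dt$. So $A$ is a $\PP^1$-bundle over $Y$, and $C$ is a section of it. By Lemma \ref{Lem:Z}(1), the matrix above has constant rank $2$ on $Z^\circ$, and its image defines an injective morphism $Z^\circ\to Q$. Thus $B$ is an irreducible constructible set of dimension $2$. The same lemma shows that $A\cap B=\emptyset$.

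\begin{Proposition}\label{Prop:Q}
Let $q=(y,\Pi)\in Q$ and $N\in J$. The bundle $\E=\G_q\otimes N$ has degree $0$ and satisfies {\rm(II)}. Moreover,
\begin{itemize}
\item[$(1)$] $\E$ satisfies {\rm(I)} if and only if $q\in A\cup B$, and in this case $\E$ is stable;
\item[$(2)$] $\E$ is the direct image of a line bundle on $Y$ if and only if $q\in C$.
\end{itemize}
\end{Proposition}

\begin{proof}
The first assertion is clear from $\E\subset F_*K\otimes N=F_*(K\otimes F^*N)$.

(1). By the projection formula, (I) holds if and only if $\G_q$ contains the image of an injection $D:F_*M\to F_*K$ with $\deg M=0$. Apply Lemma \ref{Lem:Operator} to such a $D$. If $D$ is $\Ox_Y$-linear, its image is $F_*(K(-\Delta))$ for an effective divisor $\Delta$ of degree $2$. The image of this sheaf in $W_y$ contains $\ell_y$, so $q\in A$. If $D=\nabla_\omega$, then $R(y,\omega)\subset\Pi$. So $(y,\omega)\in Z^\circ$, the two planes are equal, and $q\in B$.

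Conversely, $\G_q$ contains $F_*(K(-2y))$ if $q\in A$, and it contains $\nabla_\omega(F_*\Ox_Y)$ if $q=(y,R(y,\omega))\in B$. Stability follows from Lemma \ref{Lem:Stable}.

(2). If $\E$ is such a direct image, then $\G_q\cong F_*M$ with $\deg M=1$. By Lemma \ref{Lem:Operator} the inclusion $F_*M\to F_*K$ is $\Ox_Y$-linear. Hence $\G_q=F_*(K(-y))$, that is, $q\in C$. The converse is the projection formula.
\end{proof}

\section{Frobenius Stratification of the Moduli Space}

Let $Q^s\subset Q$ be the open subset on which $\G_q$ is stable. It contains $A\cup B$ by Proposition \ref{Prop:Q}. So $Q^s\times J$ is an irreducible variety of dimension $5$, and we have a morphism
$$\theta:Q^s\times J\to\M^s_X(3,0),\qquad(q,N)\mapsto[\G_q\otimes N].$$

\begin{Proposition}\label{Prop:Theta}
\leavevmode
\begin{itemize}
\item[$(1)$] The image of $\theta$ is $S_2^+$, and
$$\theta^{-1}(S_3^+)=(A\cup B)\times J,\qquad\theta^{-1}(S_4)=C\times J.$$
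\item[$(2)$] The fibres of $\theta$ over $S_2\cup S_3$ are finite.
\item[$(3)$] $\theta(A\times J)\cap\theta(B\times J)=\emptyset$.
\end{itemize}
\end{Proposition}

\begin{proof}
(1). By (F1) and (F3), the bundles satisfying (II) are exactly the $\G_q\otimes N$. Now combine Propositions \ref{Prop:Polygons} and \ref{Prop:Q}.

(2). Let $[\E]=\theta(q,N)\in S_2\cup S_3$ and $L=K\otimes F^*N$. Let $V\subset F^*\E$ be the term of rank $2$ in the Harder-Narasimhan filtration. The inclusion $\E\subset F_*L$ is adjoint to a non-zero map $F^*\E\to L$. This map kills $V$, because $\mu_{\min}(V)\geq0>\deg L$. It induces an isomorphism $F^*\E/V\cong L$, because both line bundles have degree $-1$. Thus $\E\subset F_*L$ is identified with the canonical map $\E\to F_*(F^*\E/V)$, which depends only on $\E$.

Consequently, if also $[\E]=\theta(q',N')$ and $L'=K\otimes F^*N'$, there is an isomorphism $\phi:L\to L'$ such that $F_*\phi$ carries $\G_q\otimes N$ onto $\G_{q'}\otimes N'$. By (F3) there are finitely many possibilities for $N'$. Two points of the fibre with the same second coordinate are equal, since $\phi$ is then a scalar.

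(3). Suppose that $\theta(q,N)=\theta(q',N')$ with $q=(y,\Pi)\in A$ and $q'\in B$. As $q'\notin C$, this point lies in $S_3$, so there is an isomorphism $\phi$ as above. Since $\G_q\otimes N$ contains $F_*(L(-2y))$, the sheaf $\G_{q'}\otimes N'$ contains $F_*(L'(-2y))$. Hence $q'\in A$, contrary to $A\cap B=\emptyset$.
\end{proof}

\begin{Theorem}\label{Thm:Main}
For every smooth projective curve $X$ of genus $2$ over an algebraically closed field of characteristic $3$, the following hold.
\begin{itemize}
\item[$(1)$] $S_1^+\cong S_2^+$, $S_1\cong S_2$ and $S_1^+\cap S_2^+=S_3^+$.
\item[$(2)$] $S_i^+=\overline{S_i}$ for $1\leq i\leq4$. Both $S_i$ and $S_i^+$ are quasi-projective, of pure dimension $5,5,4,2$ for $i=1,2,3,4$ respectively.
\item[$(3)$] $S_i$ and $S_i^+$ are irreducible for $i=1,2,4$. Each of $S_3$ and $S_3^+$ has exactly two irreducible components.
\end{itemize}
\end{Theorem}

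\begin{proof}
By Proposition \ref{Prop:Polygons} we have $S_1^+\cap S_2^+=S_3^+$, and the involution $[\E]\mapsto[\E^\vee]$ of $\M^s_X(3,0)$ exchanges $S_1^+$ with $S_2^+$ and $S_1$ with $S_2$. This proves (1), and reduces the case $i=1$ of (2) and (3) to the case $i=2$. All the strata are locally closed in $\M^s_X(3,0)$, hence quasi-projective. For the remaining assertions we use Proposition \ref{Prop:Theta}.

\emph{The case $i=2$.} The set $S_2^+=\theta(Q^s\times J)$ is irreducible. Its open subset $S_2$ is non-empty, because $\dim(A\cup B)=2<\dim Q^s$. So $S_2$ is irreducible and dense in $S_2^+$. The fibres of $\theta$ over $S_2$ are finite, so the dimension is $5$.

\emph{The case $i=4$.} Fix $q\in C$, lying over $y\in Y$. By (F3), every line bundle of degree $-2$ on $Y$ has the form $K(-y)\otimes F^*N$ with $N\in J$. Hence $S_4^+=S_4=\theta(\{q\}\times J)$ is irreducible. The map $N\mapsto\theta(q,N)$ has finite fibres, because $\det(\G_q\otimes N)=\det\G_q\otimes N^{\otimes3}$. So the dimension is $2$.

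\emph{The case $i=3$.} We have $S_3^+=T_A\cup T_B$, where
$$T_A=\theta(A\times J),\qquad T_B=\overline{\theta(B\times J)}.$$
Both sets are irreducible, and $T_A$ is closed because $A\times J$ is projective. The morphism $\theta$ maps $(A\setminus C)\times J$ and $B\times J$ into $S_3$ with finite fibres. So $T_A$ and $T_B$ have dimension $4$, and $S_3$ meets each of them in a dense open subset. Finally $T_A\neq T_B$, because $\theta(B\times J)$ is non-empty and disjoint from $T_A$. Thus $S_3^+=\overline{S_3}$ has exactly the two components $T_A$ and $T_B$, and $S_3$ has exactly the two components $T_A\cap S_3$ and $T_B\cap S_3$.
\end{proof}

The proof is complete. We end with an example and a comparison with \cite{LiI}, neither of which is used above.

\begin{Example}
For $\omega=h\,dt$, the determinant in Lemma \ref{Lem:Z} is the value at $y$ of $h^3+h''$, which is the classical expression for the $p$-curvature of $d+\omega$. Let $Y$ be the curve $v^2=u^5+1$, and take $\omega=du/v$ and $t=u$. Then $h=(u^5+1)/v^3$, so
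$$h^3+h''=(1-u^3)/v^3.$$
This function is not identically zero, and it vanishes at $y=(1,\sqrt{-1})$. So $(y,\omega)\in Z^\circ$. For every $N\in J$, the bundle
$$\bigl(\nabla_\omega(F_*\Ox_Y)+F_*(K(-3y))\bigr)\otimes N$$
is therefore stable and lies in $S_3$, but not in the closed irreducible fourfold $T_A$.
\end{Example}

\begin{Remark}
Let $E_2\subset E_1\subset F^*F_*L$ be the canonical filtration, with $\deg L=-1$. Step II in the proof of \cite[Proposition 4.1(2)]{LiI} requires that $E_2$ is not a direct summand of $E_1$. The lemma of Grothendieck and Raynaud gives this for $L=\Ox_Y$. The proof of \cite[Corollary 4.3]{LiI} passes to other line bundles through the formula $F^*F_*L\cong F^*F_*\Ox_Y\otimes L$, which does not hold in general.

In fact $E_2$ is always a direct summand when $\deg L=-1$. By (F3) it suffices to see this for $F^*F_*K$. There the fibre of $E_2$ at $y$ is $\ell_y=k\cdot t^2dt$, and the Cartier operator $F_*K\to\Omega^1_X$ sends $t^2dt$ to a local generator. So the pull back $F^*F_*K\to F^*\Omega^1_X$ of the Cartier operator restricts to an isomorphism on $E_2$, and $E_2$ splits off.

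As a result, the bundles in $\theta(B\times J)$ are assigned the polygon $\Ps_2$ in \cite{LiI}, whereas their polygon is $\Ps_3$. The same correction applies to the case $d=0$ of \cite[Theorem 1.1]{LiII}.
\end{Remark}

\end{document}
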